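# A short proof of the nonlinear HVZ theorem, without strict concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin's nonlinear HVZ theorem characterizes when the minimizing sequences of a translation-invariant $N$-body energy with a concave density term are compact up to translations. We prove it by centering the density at its median and making one cut along a slab. The proof uses neither Fock space nor the concentration-compactness lemmas. It also shows that the strict concavity hypothesis is unnecessary. We then give a short proof of the theorem's application, the binding of Pekar–Tomasevich multipolarons.

## 1. Results and previous work

### Setting

Fix $d,N\ge1$ and either Bose or Fermi statistics. Let $\mathcal H_k$ be the corresponding symmetric or antisymmetric subspace of $H^1((\mathbb R^d)^k)$. A *state* is an $L^2$-normalized element of $\mathcal H_k$. For any $u\in H^1((\mathbb R^d)^k)$, let $\rho_u$ be the sum of the $k$ one-particle marginals of $|u|^2$, and put

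$$
q(u)=\frac12\int|\nabla u|^2+\sum_{i<j}\int W(x_i-x_j)|u|^2,\qquad \mathcal E(u)=q(u)+F(\rho_u).
$$

The potential $W$ is real and even. It is a finite sum of functions, each of which either lies in some $L^r$ with $\max(1,d/2)<r<\infty$, or is bounded and tends to zero at infinity.

Let $p^*=d/(d-2)$ if $d\ge3$, and $p^*=\infty$ otherwise. Fix $1<p_1\le p_2<p^*$. Let $Z=L^{p_1}(\mathbb R^d)\cap L^{p_2}(\mathbb R^d)$, with the sum of the two norms, and let $Z_+$ be its cone of nonnegative functions. We assume that $F:Z_+\to\mathbb R$ satisfies the following.

* **(A1)** $F$ is continuous and $F(0)=0$. There are $\varepsilon\in(0,1)$ and $C$ such that $F(|\varphi|^2)\ge-\frac\varepsilon2\int|\nabla\varphi|^2-C$ for all $\varphi\in H^1(\mathbb R^d)$ with $\int|\varphi|^2\le N$.
* **(A2)** $F$ is translation invariant.
* **(A3)** If $\rho_n,\sigma_n\ge0$ are bounded in $L^1\cap L^{p_2}$ and the distance between their supports tends to infinity, then $F(\rho_n+\sigma_n)-F(\rho_n)-F(\sigma_n)\to0$.
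* **(A4)** $F$ is concave.

Let $E(k)$ be the infimum of $\mathcal E$ over $k$-particle states, with $E(0)=0$. Let $\Sigma$ be the infimum of $q$ over $N$-particle states, that is, the bottom of the spectrum of the linear Hamiltonian. Write $\tau_a$ for the translation of all particles by $a\in\mathbb R^d$.

**Theorem 1.** *Under (A1)–(A4), the following are equivalent.*

(i) *$E(N)<E(k)+E(N-k)$ for all $1\le k\le N-1$, and $E(N)<\Sigma$.*

(ii) *Every minimizing sequence $(\Psi_n)$ for $E(N)$ is precompact in $H^1$ up to translations. Thus there are $a_n\in\mathbb R^d$ such that a subsequence of $\tau_{a_n}\Psi_n$ converges in $H^1$ to a minimizer.*

The Pekar–Tomasevich model is the case

$$
d=3,\qquad W(x)=\frac1{|x|},\qquad F(\rho)=-\frac\alpha2D(\rho,\rho),\qquad D(\rho,\sigma)=\iint\frac{\rho(x)\sigma(y)}{|x-y|}\,dx\,dy .
$$

**Theorem 2.** *In this model, for every $N\ge2$ there is $\alpha_N\in(0,1)$ such that (i) and (ii) hold for all $\alpha>\alpha_N$. Every minimizer $\Psi$ is an eigenfunction of*

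$$
H_\Psi=\sum_j\Big(-\frac12\Delta_j-\alpha(\rho_\Psi*|\cdot|^{-1})(x_j)\Big)+\sum_{i<j}\frac1{|x_i-x_j|},
$$

*and its eigenvalue is the bottom of the spectrum for the given statistics.*

### Previous proofs

These results are due to Lewin [L, Theorems 25 and 28]. His version of Theorem 1 has two further hypotheses. The functional $F$ must be locally uniformly continuous, and it must satisfy

* **(A5)** $F(t\rho)>tF(\rho)$ for all $0<t<1$ and all $\rho\in Z_+\setminus\{0\}$.

His proof introduces a weak topology on states over a truncated Fock space. It uses compactness of that topology, a criterion for strong convergence, the localization of Dereziński and Gérard [DG], and Lions' vanishing and dichotomy lemmas [Li]. Lewin and Rougerie [LR] adapted this method to a crystal model. For Theorem 2, Lewin also uses the Zhislin–Sigalov theorem and the rotation-averaged van der Waals estimate of Lieb and Thirring [LT].

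Anapolitanos and Griesemer [AG] proved binding and existence for the Pekar–Tomasevich model without Fock space or rotation averaging. They also allow a constant magnetic field, which we do not consider. Their existence proof uses a refined concentration-compactness principle, a separate exclusion of vanishing, and an HVZ-type operator inequality obtained by linearizing the Coulomb term. For general $F$, I know of no proof other than Lewin's.

### What is new

1. The implication (i)$\Rightarrow$(ii) follows from two elementary lemmas and one cut (Sections 3 and 4). A single inequality, (6), excludes every loss of compactness. Vanishing needs no separate treatment, and no weak limit is taken until tightness is known.
2. Hypothesis (A5) is removed, and continuity replaces local uniform continuity. The resulting theorem is strictly more general. For example, $F(\rho)=-\int(\rho-1)_+^\beta$ with $1<\beta<1+2/d$ satisfies (A1)–(A4) but not (A5).
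3. In the proof of Theorem 2, exponential decay is deduced directly from (ii), and one trial state handles all $\alpha\ge1$.

The key observation is that (A1)–(A3) already force $MF(\rho/M)\to0$ as $M\to\infty$, uniformly on bounded sets. Together with $E(N)<\Sigma$, this gives a uniform substitute for (A5) along minimizing sequences. Because it is uniform, no limiting profile has to be extracted.

From [L] we keep two ideas: using concavity on mixtures, and sorting configurations by the number of particles on each side of a cut. Centering at medians is classical in probability. Direct tightness arguments in place of concentration-compactness appear for one-body problems in [HL, HLRZ]. The only outside results we use are textbook facts of functional analysis, Rellich's theorem, and the Gagliardo–Nirenberg and Hardy–Littlewood–Sobolev inequalities.

## 2. Standard estimates

Let $1\le p<p^*$, let $p'$ be its conjugate exponent, and put $\theta=d(p-1)/(2p)<1$. The Gagliardo–Nirenberg inequality states that $\|\varphi\|_{2p}\le C\|\varphi\|_2^{1-\theta}\|\varphi\|_{H^1}^\theta$ on $\mathbb R^d$. Apply it in one variable and integrate over the others. Minkowski's and Hölder's inequalities give

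$$
\|\rho_u\|_p\le C\|u\|_2^{2-2\theta}\|u\|_{H^1}^{2\theta},\qquad
\int|V(x_i-x_j)||u|^2\le C\|V\|_{p'}\|u\|_2^{2-2\theta}\|u\|_{H^1}^{2\theta}. \tag{1}
$$

We need three consequences.

**(a) Continuity.** If $u_n$ is bounded in $H^1$ and $u_n\to u$ in $L^2$, then $F(\rho_{u_n})$ and the $W$-terms of $q(u_n)$ converge to their values at $u$. To see this, use $\big||u_n|^2-|u|^2\big|\le|u_n-u||u_n+u|$, Cauchy–Schwarz and (1). In particular, $\mathcal E$ is continuous on $H^1$.

**(b) Distant particles.** We have $\int_{|x_i-x_j|\ge R}|W(x_i-x_j)||u|^2\le o(1)\|u\|_{H^1}^2$ as $R\to\infty$, uniformly in $u$. This is (1) applied to the tails of the summands of $W$.

**(c) Coercivity.** For states of at most $N$ particles, $\mathcal E(u)\ge c\|\nabla u\|_2^2-C$ with $c>0$. This follows from (1), (A1) and the Hoffmann-Ostenhof inequality $\int|\nabla\sqrt{\rho_u}|^2\le\int|\nabla u|^2$, which is Cauchy–Schwarz applied to $\nabla\rho_u$. Hence each $E(k)$ is finite and minimizing sequences are bounded in $H^1$.

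## 3. Two lemmas

**Lemma 3.** *As the integer $M$ tends to infinity, $MF(\rho/M)\to0$ uniformly on bounded subsets of $Z_+$.*

*Proof.* Suppose first that $\rho$ has compact support, and set $\sigma_a=M^{-1}\sum_{j=1}^M\rho(\cdot-ja)$. By (A2) and (A3), $F(\sigma_a)\to MF(\rho/M)$ as $|a|\to\infty$. Once the copies are disjoint, $\|\sigma_a\|_{p_i}=M^{1/p_i-1}\|\rho\|_{p_i}$ for $i=1,2$. Therefore

$$
|MF(\rho/M)|\le\sup\big\{|F(\sigma)|:\ \sigma\in Z_+,\ \|\sigma\|_Z\le M^{1/p_1-1}\|\rho\|_Z\big\}.
$$

By truncation and continuity, this holds for every $\rho\in Z_+$. The lemma follows because $p_1>1$, $F(0)=0$, and $F$ is continuous at $0$. ∎

For $M\ge2$, define

$$
G_M(\rho)=\frac{MF(\rho/M)-F(\rho)}{M-1}.
$$

Concavity and $F(0)=0$ give $G_M\ge0$. The next lemma bounds the energy on one side of a gap. Its last term is the extra cost incurred when that side is empty with positive probability.

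**Lemma 4.** *Let $A,B\subset\mathbb R^d$ be closed half-spaces at positive distance. Let $\Phi$ be an $N$-particle state whose density vanishes outside $A\cup B$. Let $w_k$ be the probability, under $|\Phi|^2$, that exactly $k$ particles lie in $A$. Put $\rho^A=1_A\rho_\Phi$ and*

$$
q_A=\frac12\sum_i\int_{x_i\in A}|\nabla_i\Phi|^2+\sum_{i<j}\int_{x_i,x_j\in A}W(x_i-x_j)|\Phi|^2 .
$$

*Then, for every $M\ge2$,*

$$
q_A+F(\rho^A)\ \ge\ \sum_{k=0}^Nw_kE(k)+w_0\,G_M(\rho^A). \tag{2}
$$

*Proof.* For $1\le k\le N$, let $\Phi_k=\binom Nk^{1/2}1_{A^k\times B^{N-k}}\Phi$. Since $\Phi$ vanishes whenever a particle is in the gap, the indicator can be replaced by a smooth cutoff. So $\Phi_k\in H^1$, and $\|\Phi_k\|_2^2=w_k$.

Expand $\Phi_k$ in an orthonormal basis of $L^2$ in its last $N-k$ variables. (For $k=N$ there is just one term.) The coefficients are functions in $\mathcal H_k$. List the nonzero coefficients, for all $k$, as $\sqrt{t_j}\,u_j$, where $u_j$ is a state of $k_j\ge1$ particles. Permutation symmetry and Parseval's identity give

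$$
\sum_{j:\,k_j=k}t_j=w_k\quad(k\ge1),\qquad \sum_jt_j\rho_{u_j}=\rho^A,\qquad \sum_jt_jq(u_j)=q_A .
$$

They also give $\sum_jt_j\|u_j\|_{H^1}^2<\infty$. By (1), the last two series therefore converge absolutely, in $Z$ and $\mathbb R$ respectively.

Set $b=w_0/(M-1)$, so that $\sum_jt_j+bM=1+b$. Apply concavity to the densities $\rho_{u_j}$, $j\le J$, with weights $t_j/(1+b)$, and to $\rho^A/M$ with weight $bM/(1+b)$. Put the remaining weight on the zero density. Since $F(\rho_{u_j})\ge E(k_j)-q(u_j)$, we obtain

$$
(1+b)\,F\!\left(\frac{\sum_{j\le J}t_j\rho_{u_j}+b\rho^A}{1+b}\right)\ge\sum_{j\le J}t_j\big(E(k_j)-q(u_j)\big)+bMF(\rho^A/M).
$$

As $J\to\infty$, this becomes

$$
(1+b)F(\rho^A)\ge\sum_kw_kE(k)-q_A+bMF(\rho^A/M),
$$

which is (2). ∎

## 4. Proof that (i) implies (ii)

Let $(\Psi_n)$ be minimizing. Translate each $\Psi_n$ so that every coordinate hyperplane of $\mathbb R^d$ bisects the mass of $\rho_n:=\rho_{\Psi_n}$. We claim that $(\rho_n)$ is tight.

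Suppose not. Then there are a signed coordinate vector $e$, a number $\kappa\in(0,N/2]$, and a relabeled subsequence such that

$$
\int_{x\cdot e<0}\rho_n\ge\kappa,\qquad\int_{x\cdot e>4n^2}\rho_n\ge\kappa. \tag{3}
$$

**Step 1: open a gap.** Divide $\{0<x\cdot e<4n^2\}$ into $n$ slabs of width $4n$. One of them, say $\{|x\cdot e-c_n|<2n\}$, has $\rho_n$-mass at most $N/n$. Define the symmetric function

$$
\vartheta_n(x_1,\dots,x_N)=\frac\pi2\min\Big\{1,\ \min_j\Big(\frac{|x_j\cdot e-c_n|}n-1\Big)_+\Big\}.
$$

It satisfies $|\nabla\vartheta_n|\le\pi/(2n)$, and it equals $\pi/2$ unless some particle lies in the chosen slab. For $n>N$ we can thus write

$$
\Psi_n\sin\vartheta_n=\sqrt{1-s_n}\,\Phi_n,\qquad\Psi_n\cos\vartheta_n=\sqrt{s_n}\,\Phi_n',
$$

where $\Phi_n,\Phi_n'$ are states and $0\le s_n\le N/n$. Direct computation (the IMS formula) gives

$$
\rho_n=(1-s_n)\rho_{\Phi_n}+s_n\rho_{\Phi_n'},\qquad
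q(\Psi_n)=(1-s_n)q(\Phi_n)+s_nq(\Phi_n')-\frac12\int|\nabla\vartheta_n|^2|\Psi_n|^2 .
$$

By concavity,

$$
\mathcal E(\Psi_n)\ge(1-s_n)\mathcal E(\Phi_n)+s_nE(N)-\frac{\pi^2}{8n^2}.
$$

Hence $(\Phi_n)$ is minimizing, and is bounded in $H^1$ by (c). Its density vanishes outside the union of

$$
A=\{x\cdot e\le c_n-n\}\qquad\text{and}\qquad B=\{x\cdot e\ge c_n+n\}.
$$

We use the notation of Lemma 4 for $\Phi_n$, suppressing the index $n$. By (3), both $\rho^A$ and $\rho^B$ have mass at least $\kappa-Ns_n$. These masses are at most $N(1-w_0)$ and $N(1-w_N)$ respectively. Thus

$$
\limsup_{n\to\infty}\ \max(w_0,w_N)\le1-\kappa/N. \tag{4}
$$

**Step 2: add the two sides.** The gap has width $2n$, so (b) and (A3) give

$$
q(\Phi_n)=q_A+q_B+o(1),\qquad F(\rho_{\Phi_n})=F(\rho^A)+F(\rho^B)+o(1).
$$

Let $\delta=\Sigma-E(N)>0$. Since $q(\Phi_n)\ge\Sigma$, we have $F(\rho^A)+F(\rho^B)\le-\delta+o(1)$.

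The densities $\rho^A,\rho^B$ are bounded in $Z$ by (1). By Lemma 3 we can fix $M\ge2$, independent of $n$, such that $|MF(\rho^A/M)|$ and $|MF(\rho^B/M)|$ are at most $\delta/4$. Then

$$
G_M(\rho^A)+G_M(\rho^B)\ge\frac\delta{2(M-1)}-o(1). \tag{5}
$$

Apply Lemma 4 to $A$ and to $B$, noting that $B$ contains exactly $N-k$ particles with probability $w_k$. Add the two inequalities. Using $\sum_kw_k=1$, $G_M\ge0$ and (5), we find

$$
\mathcal E(\Phi_n)-E(N)\ \ge\ \sum_{k=1}^{N-1}w_k\big(E(k)+E(N-k)-E(N)\big)+\frac{\delta\,\min(w_0,w_N)}{2(M-1)}-o(1). \tag{6}
$$

The left side tends to zero, and all the coefficients on the right are positive by (i). So $w_1,\dots,w_{N-1}$ and $\min(w_0,w_N)$ tend to zero. Therefore $\max(w_0,w_N)\to1$, contradicting (4). This proves tightness.

**Step 3: conclude.** We have $\int_{\max_j|x_j|>R}|\Psi_n|^2\le\int_{|x|>R}\rho_n$, so $(|\Psi_n|^2)$ is tight as well. By Rellich's theorem, every subsequence of $(\Psi_n)$ has a further subsequence converging to a state $\Psi$, strongly in $L^2$ and weakly in $H^1$.

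By (a) and lower semicontinuity of the kinetic energy, $\mathcal E(\Psi)\le E(N)$. So $\Psi$ is a minimizer. Now $\mathcal E(\Psi_n)\to\mathcal E(\Psi)$, and (a) forces $\|\nabla\Psi_n\|_2\to\|\nabla\Psi\|_2$. The convergence is therefore strong in $H^1$. ∎

## 5. Proof that (ii) implies (i)

We first record a fact about trial states. Suppose a normalized $H^1$ function $\Phi(X,Y)$ has the required symmetry in $X\in(\mathbb R^d)^k$ and in $Y\in(\mathbb R^d)^{N-k}$ separately. Suppose also that it is supported in $A^k\times B^{N-k}$, with $A,B$ disjoint and compact. Its normalized (anti)symmetrization consists of $\binom Nk$ permuted copies with disjoint supports, so it has the same $q$ and the same density. We may therefore treat $\Phi$ as an $N$-particle state.

If (ii) holds, every minimizing sequence has a subsequence along which suitable balls of one fixed radius carry mass greater than $N-\frac12$. We show that this fails if (i) fails.

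Let $u_n,v_n$ be compactly supported minimizing sequences for $E(k)$ and $E(N-k)$. They exist by (a). For fixed $n$, (b), (A2) and (A3) give $\mathcal E(u_n\otimes\tau_av_n)\to\mathcal E(u_n)+\mathcal E(v_n)$ as $|a|\to\infty$. Choose $a=a_n$ so that the error is at most $1/n$ and the two densities are at distance at least $n$. This proves, without assuming (ii), that

$$
E(N)\le E(k)+E(N-k). \tag{7}
$$

If equality holds, the sequence is minimizing. But for large $n$, every ball of a given radius has mass at most $N-1$. This contradicts (ii).

Next, take compactly supported $N$-particle states $u_n$ with $q(u_n)\to\Sigma$. Choose integers $M_n\ge n$ with $M_n^{1/p_1-1}\|\rho_{u_n}\|_Z\to0$, and put

$$
\Psi_n=M_n^{-1/2}\sum_{j=1}^{M_n}\tau_{ja_n}u_n .
$$

Here $a_n$ is so large that the densities of the summands are at mutual distance at least $n$. Then $\Psi_n$ is a state, $q(\Psi_n)=q(u_n)$, and $\|\rho_{\Psi_n}\|_Z\to0$. Hence $\mathcal E(\Psi_n)\to\Sigma$, and so $E(N)\le\Sigma$.

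If equality holds, this sequence is minimizing. But for large $n$, every ball of a given radius has mass at most $N/n$. This again contradicts (ii), and Theorem 1 is proved. ∎

## 6. The multipolaron: proof of Theorem 2

For $\alpha>0$, the Pekar–Tomasevich model satisfies our assumptions with $p_1=p_2=6/5$. Indeed, $D$ is positive definite, and it is continuous on $L^{6/5}$ by the Hardy–Littlewood–Sobolev inequality. With Gagliardo–Nirenberg, this also gives $D(|\varphi|^2,|\varphi|^2)\le C\|\varphi\|_2^3\|\varphi\|_{H^1}$. Finally, $D(\rho,\sigma)\le\|\rho\|_1\|\sigma\|_1/R$ when the supports are at distance $R$.

Dilating a one-particle state shows that $E(1)<0$. By (7), $E(N)\le NE(1)<0\le\Sigma$. So only the inequalities $E(N)<E(k)+E(N-k)$ in (i) need to be checked.

### The eigenvalue equation and decay

We use the standard linearization of the Coulomb term [FLST; AG, Lemma 2.4]. Let $\Psi$ minimize $E(k)$. Put $\mu=q(\Psi)-\alpha D(\rho_\Psi,\rho_\Psi)$, and let

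$$
h(u)=q(u)-\alpha D(\rho_\Psi,\rho_u)-\mu\|u\|_2^2
$$

be the quadratic form of $H_\Psi-\mu$ on $\mathcal H_k$. For every state $u$,

$$
0\le\mathcal E(u)-E(k)=h(u)-\frac\alpha2D(\rho_u-\rho_\Psi,\rho_u-\rho_\Psi)\le h(u). \tag{8}
$$

Thus $h\ge0$ and $h(\Psi)=0$. It follows that the associated sesquilinear form satisfies $h(\cdot,\Psi)=0$. This proves the last assertion of Theorem 2.

**Lemma 5.** *Suppose (ii) holds for $k$ particles, and let $\Psi$ be a minimizer. Then $|\Psi|^2$ has finite moments of all orders. For large $R$ there are states $u_R$, supported in $\{X\in\mathbb R^{3k}:|X|\le R\}$, such that*

$$
\mathcal E(u_R)\le E(k)+C\exp(-cR),\qquad|u_R|\le2|\Psi|,\qquad u_R\to\Psi\ \text{pointwise},
$$

*with $c>0$.*

*Proof.* We first show that there are $\gamma,R_0>0$ such that

$$
h(u)\ge\gamma\|u\|_2^2\quad\text{for all }u\in\mathcal H_k\text{ vanishing on }\{|X|<R_0\}. \tag{9}
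$$

Otherwise there are states $v_n$ vanishing on $\{|X|<n\}$ with $h(v_n)\to0$. Since $h(\Psi+v_n)=h(v_n)$ and $\|\Psi+v_n\|_2^2\to2$, the states $(\Psi+v_n)/\|\Psi+v_n\|_2$ are minimizing by (8). They converge weakly to $\Psi/\sqrt2$.

This contradicts (ii). Indeed, a weak limit of states that are precompact up to translations has norm $1$ or $0$, according as the translations stay bounded or tend to infinity along a subsequence. So (9) holds.

For a real, bounded, symmetric Lipschitz function $\eta$, the product rule gives

$$
h(\eta\Psi)=\operatorname{Re}h(\eta^2\Psi,\Psi)+\frac12\int|\nabla\eta|^2|\Psi|^2=\frac12\int|\nabla\eta|^2|\Psi|^2. \tag{10}
$$

Let $\eta_R=\min\{1,(|X|-R)_+\}$ and $m(R)=\int_{|X|>R}|\Psi|^2$. For $R\ge R_0$, (9) and (10) yield

$$
2\gamma\,m(R+1)\le m(R)-m(R+1).
$$

Hence $m$ decays exponentially, and all moments are finite. Let $u_R$ be $(1-\eta_{R-1})\Psi$, normalized. The energy bound follows from (8) and (10), and the other two properties are immediate. ∎

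### Binding for $\alpha\ge1$

Fix $\alpha\ge1$. We prove (i), and hence (ii), by induction on $N$. For $N=1$ there is nothing left to check. Let $N\ge2$ and $1\le k\le N-1$. Take $u=u_R$ and $v=v_R$ from Lemma 5, for $k$ and $N-k$ particles. Constants below are independent of large $R$.

As in [L, LT], the gain in energy comes from correlating the dipole moments of the two clusters. We use a correlation factor of the type introduced by Kooi and Gori-Giorgi [KG]. It leaves the density unchanged, and therefore does not affect the nonlinear term.

Fix a unit vector $e\in\mathbb R^3$, and let $S(X)=\sum_ix_i$. Let $\bar S_R$ and $\Gamma_R$ be the mean and covariance matrix of $S$ under $|u|^2$. By Lemma 5 and dominated convergence, they converge to those of the minimizer. The limiting covariance is positive definite, because hyperplanes have Lebesgue measure zero. Therefore

$$
f(X)=(\Gamma_R^{-1}e)\cdot\big(S(X)-\bar S_R\big)
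$$

is a symmetric function satisfying

$$
\int f|u|^2=0,\qquad\int Sf|u|^2=e,\qquad|f|\le C(1+|X|),\qquad|\nabla f|\le C. \tag{11}
$$

Define $g(Y)$ from $v$ in the same way. Put $\lambda=R^{-4}$ and

$$
\Phi(X,Y)=\omega(X,Y)\,u(X)v(Y),\qquad\omega=\sqrt{1+\lambda f(X)g(Y)},
$$

where the particles of the second cluster are placed at $y_j+3Re$. On the support of $uv$ we have $|\lambda fg|\le CR^{-2}$, so $\omega^2\ge\frac12$ there for large $R$. The clusters occupy disjoint closed balls.

By (11), the $X$- and $Y$-marginals of $|\Phi|^2$ are exactly $|u|^2$ and $|v|^2$. So the factor $\omega$ changes neither the norm, nor the density, nor the repulsion within each cluster. In particular, $\Phi$ is a trial state in the sense of Section 5. For the kinetic energy, write

$$
|\nabla\Phi|^2=|\nabla(uv)|^2+\lambda\Big(fg\,|\nabla(uv)|^2+\tfrac12\nabla(fg)\cdot\nabla|uv|^2\Big)+|\nabla\omega|^2|uv|^2 .
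$$

The bracket integrates to zero. Indeed, its terms with $X$-derivatives produce the factor $\int g|v|^2=0$, and those with $Y$-derivatives produce $\int f|u|^2=0$. The last term has integral $O(\lambda^2)$, since $|\nabla\omega|^2\le C\lambda^2(f^2+g^2)$. Consequently,

$$
\mathcal E(\Phi)=\mathcal E(u)+\mathcal E(v)+(1-\alpha)D\big(\rho_u,\rho_v(\cdot-3Re)\big)+\lambda I+O(\lambda^2), \tag{12}
$$

where

$$
I=\sum_{i,j}\iint K(x_i-y_j)\,f(X)g(Y)\,|u(X)|^2|v(Y)|^2\,dX\,dY,\qquad K(z)=\frac1{|z-3Re|}.
$$

For $|z|\le2R$, the function $K$ differs from its second-order Taylor polynomial at $0$ by at most $C|z|^3R^{-4}$. Its Hessian at $0$ is $K''=(3e\otimes e-\mathrm{Id})/(3R)^3$.

Insert this polynomial, with $z=x_i-y_j$, into $I$. By (11), every term that depends on $X$ alone or on $Y$ alone integrates to zero. Only $-x_i\cdot K''y_j$ remains. The third moments of $|u|^2$ and $|v|^2$ are bounded by Lemma 5, so (11) gives

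$$
I=-e\cdot K''e+O(R^{-4})=-\frac2{27}R^{-3}+O(R^{-4}).
$$

The $D$-term in (12) is nonpositive because $\alpha\ge1$. By Lemma 5,

$$
E(N)\le E(k)+E(N-k)-\frac2{27}R^{-7}+O(R^{-8}).
$$

Taking $R$ large gives the strict inequality and completes the induction.

### Passing below $\alpha=1$

Each $E(k)$ is finite for $\alpha>0$ and is an infimum of affine functions of $\alpha$. It is therefore concave, hence continuous, on $(0,\infty)$. For fixed $N$, the finitely many strict inequalities at $\alpha=1$ persist on some interval $(\alpha_N,1]$ with $0<\alpha_N<1$. So (i) holds for all $\alpha>\alpha_N$, and Theorem 1 gives (ii). ∎
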